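\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Semidefinite complementarity is fully real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All complex solutions of a semidefinite linear complementarity problem in
$n\times n$ matrices can be real, for every $n$. The same holds for the
intersection problems that define the polar degrees $\delta(m,n,r)$ of
symmetric determinantal varieties. Moreover, a fraction $2^{-n}$ of the
solutions can be made positive semidefinite. The largest number of positive
semidefinite solutions of a general problem is therefore $2^{\Theta(n^2)}$,
and the complex count determines it up to a factor $2^n$.
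\end{abstract}

\maketitle

An enumerative problem is \emph{fully real} if all of its complex solutions
are real for some general choice of real data. The question of which problems
have this property goes back to Fulton~\cite{Fu}. It is known to hold for
conics tangent to five conics~\cite{RTV}, for Schubert problems on
Grassmannians~\cite{Va}, for eigenvectors of symmetric tensors~\cite{Ko}, and
for lines on a quintic threefold~\cite{Br}.

We take up this question for the equation $XZ=0$ in symmetric $n\times n$
matrices. The \emph{semidefinite linear complementarity
problem}~\cite{KSH,GS} asks for positive semidefinite $X,Z$ with
\begin{equation}\label{eq:sdlcp}
  Z\ =\ M(X)+Q,\qquad XZ\ =\ 0,
\end{equation}
where the linear map $M$ and the matrix $Q$ are given. For diagonal matrices
this is the classical linear complementarity problem, which has at most $2^n$
solutions for general data, a sharp bound~\cite{Mu}. The complex solutions of
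$XZ=0$ under linear conditions were counted by Nie, Ranestad, and
Sturmfels~\cite{NRS} and by von Bothmer and Ranestad~\cite{BR}, in terms of
the algebraic degrees $\delta(m,n,r)$ of semidefinite programming. The closest
work over $\R$ that we know concerns the extreme values of $m$, where one
counts the matrices of given rank in a linear space. There full reality follows
from Conca's Gr\"obner degeneration~\cite{Co}, and the ten matrices of rank two
in a web of $4\times4$ matrices are studied in detail in~\cite{ORSV}.

We prove that~\eqref{eq:sdlcp} is fully real, and that every $\delta(m,n,r)$ is
attained by real pairs $(X,Z)$ in a product of two real affine spaces. The
construction also controls signatures. This determines the logarithmic
asymptotics of the largest number of positive semidefinite solutions
of~\eqref{eq:sdlcp} in terms of the complex count.

\section*{Complementary pairs of matrices}

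Let $S$ be the space of real symmetric $n\times n$ matrices, $S_\C$ its
complexification, and $N=\binom{n+1}{2}$ its dimension. The pairs
$(X,Z)\in S_\C\times S_\C$ with $XZ=0$, $\rank X=a$, and $\rank Z=b$ fibre over
the flags $\im X\subset\ker Z$. They form a smooth irreducible variety of
dimension $N-\binom{n-a-b+1}{2}$. For $0\le r\le n$, let $C_r$ be this variety
when $(a,b)=(r,n-r)$. It has dimension $N$ and is open in $\{XZ=0\}$.

Let $\mathcal A\subset S_\C\times S_\C$ be an affine subspace of codimension
$N$. A \emph{solution} for $\mathcal A$ is a point of $\mathcal A$ with $XZ=0$.
It is \emph{regular of rank $r$} if it lies on $C_r$ and $\mathcal A$ is
transverse to $C_r$ there. It is \emph{positive} if $X$ and $Z$ are real and
positive semidefinite. By the implicit function theorem, regular solutions
persist under small perturbations of $\mathcal A$. If $\mathcal A$ and the
perturbation are real, then real regular solutions stay real. Positive ones stay
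positive, since the ranks do not change.

Suppose that $A,B\subset S_\C$ are general affine subspaces of dimensions $m$
and $N-m$. All solutions for $A\times B$ are regular, as this is true of a
general translate of any $\mathcal A$. Let $\delta(m,n,r)$ be the number of
rank $r$. For $0<r<n$ these are the polar degrees of the variety of symmetric
matrices of rank at most $r$, and they equal the algebraic degrees of
semidefinite programming~\cite{NRS}. The closure of $C_r$ is stable under
scaling $X$ and $Z$ separately. The numbers $\delta(m,n,r)$ are the
coefficients of its multidegree, so their sum over $m$ is its
degree~\cite[Ch.~8]{MS}. Hence a general $\mathcal A$, and in particular a
general problem~\eqref{eq:sdlcp}, has exactly
$$
  D_n\ :=\ \sum_{r=0}^n\sum_{m=0}^N\delta(m,n,r)
$$
solutions, all regular. This sequence begins $2,\,6,\,28,\,204,\,2328$.

Given a basis $\ell=(\ell_1,\ldots,\ell_N)$ of the real linear forms on $S$,
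put $A_0(\ell)=S_\C$ and
$$
  A_d(\ell)\ =\ \{\ell_1=\cdots=\ell_{d-1}=0,\ \ell_d=1\}
  \qquad(1\le d\le N).
$$
If $\ell$ is general, then each $A_d(\ell)$ is a general affine subspace of
codimension~$d$.

\begin{thm}\label{thm:main}
There are real bases $\ell$ and $k$ such that, for every $0\le d\le N$, all
solutions for
\begin{equation}\label{eq:product}
  A_d(\ell)\times A_{N-d}(k)
\end{equation}
are real and regular, and exactly $\delta(N-d,n,r)$ of them have rank $r$. Of
the $D_n$ solutions of these $N+1$ problems, at least $2^{-n}D_n$ are positive.
\end{thm}

We obtain real points from limits that are free of multiplicities, choosing
small parameters one after another. This technique is used by
Sturmfels~\cite{St} for sparse systems and by Sottile~\cite{So} for Schubert
varieties.

Let $P=\{p_1<\cdots<p_r\}\subset\{1,\ldots,n\}$, with complement $P^c$, and set
$$
  w(P)\ =\ \sum_{p\in P}(n+1-p),\qquad\text{so that}\qquad w(P)+w(P^c)=N.
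$$
Let $\Omega_P$ be the Schubert cell of $r$-planes in $\C^n$ having a basis whose
$a$th vector has its first nonzero entry in position $p_a$. Its dimension is
$w(P)-\binom{r+1}{2}$. Thus
$$
  Y_P^\circ\ =\ \{X\in S_\C\mid \im X\in\Omega_P\}
$$
is smooth and irreducible of dimension $w(P)$. Its closure $Y_P$ is a cone,
whose degree we call $\psi_P$. In particular, $Y_\emptyset=\{0\}$ and
$\psi_\emptyset=1$.

A \emph{position} is a pair $(i,j)$ with $1\le i\le j\le n$. For a set $F$ of
positions, $\C^F\subset S_\C$ is the corresponding coordinate subspace. For
$t\ne0$, let $T_t$ be the linear automorphism of $S_\C$ which multiplies the
$(i,j)$ entry by $t^{(i-j)^2}$.

Part~(1) of the next proposition is the formula of von Bothmer and
Ranestad~\cite{BR}. Part~(2) is the portion of Conca's work~\cite{Co} that we
need. We include proofs of both in our notation.

\begin{prop}\label{prop:tools}
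\mbox{ }
\begin{enumerate}
\item We have
$$
  \delta(N-d,n,r)\ =\ \sum_{|P|=r,\ w(P)=d}\psi_P\,\psi_{P^c}.
$$
\item The top-dimensional components of the flat limit
$\lim_{t\to0}T_t^{-1}Y_P$ are $\psi_P$ distinct coordinate subspaces $\C^F$.
Each of these sets $F$ has $w(P)$ elements, exactly $|P|$ of them on the
diagonal. Near any point with support exactly $F$, the limit scheme coincides
with $\C^F$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof. }
(1) Let $A$ and $B$ be general of codimensions $d$ and $N-d$. Map the matrices
of rank $r$ in $A$ to the Grassmannian of $r$-planes by $X\mapsto\im X$, and
those of rank $n-r$ in $B$ by $Z\mapsto\ker Z$. The two sources have dimensions
$$
  r(n-r)+\tbinom{r+1}{2}-d\qquad\text{and}\qquad d-\tbinom{r+1}{2}.
$$
If either is negative, both sides of the formula vanish. Otherwise, compactify
the two maps, and let $\alpha$ and $\beta$ be the images of the fundamental
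classes.

The action of $GL_n$ by congruence preserves the generality of $A$ and $B$, and
it moves each of the two maps by the transitive action on the Grassmannian. By
Kleiman's theorem~\cite{Kl}, intersections of general translates are transverse
and avoid all boundaries. Hence $\alpha\cdot\beta=\delta(N-d,n,r)$. For $|P|=r$
and $w(P)=d$, the same argument gives
$$
  \alpha\cdot[\overline{\Omega_P}]=\psi_P
  \qquad\text{and}\qquad
  \beta\cdot[\overline{\Omega^P}]=\psi_{P^c},
$$
where $\Omega^P=\{U\mid U^\perp\in\Omega_{P^c}\}$ is the cell opposite to
$\Omega_P$. The formula follows, as opposite Schubert varieties give dual bases
for the intersection pairing.

(2) The family $T_t^{-1}Y_P$ extends to a flat family over the $t$-line, defined
over $\R$. Its fibre $Y$ at $t=0$ is cut out by the coefficients of the lowest
powers of $t$ in the polynomials $f(T_tx)$, for $f$ in the ideal of $Y_P$. It has
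the same dimension and degree as $Y_P$; see~\cite[\S15.8]{Ei}.

A \emph{chain} of length $a$ is a sequence of positions
$(i_1,j_1),\ldots,(i_a,j_a)$ that increases strictly in both coordinates. Put
$r=|P|$ and $p_{r+1}=n+1$. Call the chain \emph{forbidden} if $a\le r+1$ and
$i_a<p_a$. The first $p_a-1$ rows of a matrix in $Y_P$ have rank at most $a-1$.
So for a forbidden chain, the minor with rows $i_1,\ldots,i_a$ and columns
$j_1,\ldots,j_a$ vanishes on $Y_P$. By the rearrangement inequality, the identity
is the only permutation $\pi$ minimizing $\sum_b(i_b-j_{\pi(b)})^2$. The
squarefree monomial $x_{i_1j_1}\cdots x_{i_aj_a}$ therefore lies in the ideal of
$Y$. It follows that $Y$ is a subscheme of the reduced union $\Sigma$ of all
$\C^F$ such that $F$ contains no forbidden chain.

For such an $F$, let $F_a$ be the set of its elements at which the longest chain
in $F$ ending there has length $a$. Then $F$ is the disjoint union of
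$F_1,\ldots,F_r$. Every $(i,j)\in F_a$ has $i\ge p_a$, and so
$0\le j-i\le n-p_a$. Two positions with the same value of $j-i$ form a chain, so
they cannot both lie in $F_a$. Thus $|F_a|\le n+1-p_a$, and $|F|\le w(P)$. If
equality holds, then each $F_a$ contains exactly one position with $j-i=0$.

The $w(P)$-dimensional components of $Y$ are therefore components $\C^F$ of
$\Sigma$, each with exactly $r$ diagonal positions. A point with support $F$
lies on no other component of $\Sigma$. Near it, the inclusions
$\C^F\subset Y\subset\Sigma$ are equalities. In particular these components have
multiplicity one, so there are $\deg Y=\psi_P$ of them.
\qed\medskip

Write $\mathcal F_P$ for the collection of the $\psi_P$ sets $F$ in
Proposition~\ref{prop:tools}~(2).
\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}. }
We first treat $X$ alone.
\medskip

\noindent{\bf Claim}: There are real bases $\ell^\sigma$, indexed by
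$\sigma\in\{\pm1\}^n$, with the following properties. For every $P$, the space
$A_{w(P)}(\ell^\sigma)$ meets $Y_P^\circ$ transversally at distinct real points
$X^\sigma_{P,F}$, one for each $F\in\mathcal F_P$. For fixed $P$ and $F$, the
matrix $X^\sigma_{P,F}$ is positive semidefinite for exactly $2^{n-|P|}$ values
of $\sigma$.
\medskip

Choose a real basis $\lambda$ whose coefficient matrix has no vanishing minor.
By Cramer's rule, for every set $F$ of positions, $A_{|F|}(\lambda)$ meets $\C^F$
transversally in one point $x_F$. This point is real and has support exactly
$F$. Let $\sigma$ act on $S$ by multiplying the $i$th diagonal entry by
$\sigma_i$ and fixing all other entries. Put
$\ell^\sigma_i=\lambda_i\circ\sigma\circ T_t^{-1}$, so that
$$
  A_d(\ell^\sigma)\ =\ T_t\,\sigma A_d(\lambda).
$$

Let $F\in\mathcal F_P$. By Proposition~\ref{prop:tools}~(2), the special fibre of
the flat family $T_t^{-1}Y_P$ is smooth at $\sigma x_F$, so the family is smooth
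there. That fibre is transverse to $\sigma A_{w(P)}(\lambda)$ at $\sigma x_F$. For
small $t>0$, the implicit function theorem gives a real point $x(t)$, tending to
$\sigma x_F$, at which $T_t^{-1}Y_P$ is smooth and meets
$\sigma A_{w(P)}(\lambda)$ transversally. Set $X^\sigma_{P,F}=T_t\,x(t)$. Distinct
sets $F$ give distinct points.

As $t\to0$, the matrix $X^\sigma_{P,F}$ tends to the diagonal part of
$\sigma x_F$, which has exactly $|P|$ nonzero entries. But $X^\sigma_{P,F}$ has
rank at most $|P|$. So for small $t$ it has exactly $|P|$ nonzero eigenvalues,
and they have the signs of these entries. They are all positive for exactly
$2^{n-|P|}$ values of $\sigma$.

Fix one $t$ that is small enough for all $\sigma$, $P$, and $F$. Then perturb each
$\ell^\sigma$ slightly, so that $A_{w(P)}(\ell^\sigma)$ misses
$Y_P\setminus Y_P^\circ$ for every $P$. This is possible because that set has
dimension less than $w(P)$. The real transverse points persist, with their
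signatures, and the claim follows.
\medskip

Next we combine two such bases. Fix $\sigma,\sigma'\in\{\pm1\}^n$. For $s>0$, let
$E_s$ be the diagonal matrix with entries $s,s^2,\ldots,s^n$, and put
$$
  \ell=\ell^\sigma,\qquad k_i(Z)=\ell^{\sigma'}_i(E_s^{-1}ZE_s^{-1}).
$$
After the substitution $Z=E_sWE_s$, the solutions for~\eqref{eq:product} are the
pairs
\begin{equation}\label{eq:twisted}
  (X,W)\in A_d(\ell^\sigma)\times A_{N-d}(\ell^{\sigma'})
  \qquad\text{with}\qquad XE_sW=0.
\end{equation}

Let $|P|=r$ and $w(P)=d$. Let $U_P$ be the variety of symmetric matrices of rank
$r$ whose $P\times P$ block is invertible. For $X\in U_P$ and $W\in U_{P^c}$, the
images of $X$ and $W$ have unique bases of the form
$$
  e_p+\sum_{q\notin P}K_{qp}\,e_q\quad(p\in P)
  \qquad\text{and}\qquad
  e_q+\sum_{p\in P}L_{pq}\,e_p\quad(q\notin P).
$$
The matrices $K$ and $L$, together with the two invertible blocks, are
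coordinates on $U_P\times U_{P^c}$. The equation $XE_sW=0$ says that the two
images are orthogonal for the form $E_s$. That is, $s^pL_{pq}+s^qK_{qp}=0$ for
all $p\in P$ and $q\notin P$. Dividing by the smaller power of $s$ gives
\begin{equation}\label{eq:chart}
  \begin{aligned}
  K_{qp}&=-s^{\,p-q}L_{pq}&&\text{if }q<p,\\
  L_{pq}&=-s^{\,q-p}K_{qp}&&\text{if }p<q.
  \end{aligned}
\end{equation}
These equations express some coordinates in terms of the others. So they define
a smooth real family of $N$-dimensional subvarieties
$\Gamma_s\subset U_P\times U_{P^c}$, which includes $s=0$. For $s\ne0$, our
substitution identifies $\Gamma_s$ with an open subset of $C_r$. At $s=0$, the
equations~\eqref{eq:chart} say that $\im X\in\Omega_P$ and
$\im W\in\Omega_{P^c}$. Hence
$$
  \Gamma_0\ =\ Y_P^\circ\times Y_{P^c}^\circ.
$$

By the claim, the affine space in~\eqref{eq:twisted} meets $\Gamma_0$
transversally at the real points
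\begin{equation}\label{eq:pairs}
  \bigl(X^\sigma_{P,F},\,X^{\sigma'}_{P^c,F'}\bigr),
  \qquad F\in\mathcal F_P,\ \ F'\in\mathcal F_{P^c}.
\end{equation}
For small $s>0$, each of them deforms to a real regular solution of rank $r$. This
solution is positive if both matrices in~\eqref{eq:pairs} are positive
semidefinite. The sets $Y_P^\circ$ are disjoint, so distinct triples $(P,F,F')$
give distinct solutions. Fix one $s$ that is small enough for all triples. By
Proposition~\ref{prop:tools}~(1), we obtain $\delta(N-d,n,r)$ real regular
solutions of rank $r$, for every $d$ and $r$.

There are $D_n$ triples in all. For each of them, the proportion of pairs
$(\sigma,\sigma')$ that make both matrices in~\eqref{eq:pairs} positive
semidefinite is $2^{-|P|}2^{-|P^c|}=2^{-n}$. So some pair $(\sigma,\sigma')$ gives
at least $2^{-n}D_n$ positive solutions. Take this pair, and perturb $\ell$ and
$k$ to general real bases. The solutions we have found persist. There are no
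others, as their number is already that of a general problem.
\qed\medskip

\noindent{\bf Remark. }
For $n=3$ and $r=1$, the sets $P=\{1\},\{2\},\{3\}$ contribute $4\cdot1$,
$2\cdot3$, and $1\cdot3$ solutions. Rank two contributes the same numbers in the
reverse order, and so $D_3=1+13+13+1=28$.

\section*{Consequences}

A single complementarity problem can contain all $N+1$ problems of
Theorem~\ref{thm:main}, each at its own scale.

\begin{thm}\label{thm:sdlcp}
For every $n$ there is a nonempty open set of real data $(M,Q)$ for
which~\eqref{eq:sdlcp} has exactly $D_n$ complex solutions, all of them real and
regular, and at least $2^{-n}D_n$ of them positive.
\end{thm}

\noindent{\bf Proof. }
Take $\ell$ and $k$ from Theorem~\ref{thm:main}. For $\tau>0$, consider the
equations
\begin{equation}\label{eq:graph}
  \tau^{\,i}\,\ell_i(X)+\tau^{\,N+1-i}\,k_{N+1-i}(Z)\ =\ 1,
  \qquad i=1,\ldots,N.
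\end{equation}
Since $k$ is a basis, they can be written as $Z=M(X)+Q$ with $M$ and $Q$ real.

Fix $0\le d\le N$ and substitute $X=\tau^{-d}X'$ and $Z=\tau^{\,d-N}Z'$. This
preserves each $C_r$, and it preserves positivity. After multiplication by powers
of $\tau$, the equations~\eqref{eq:graph} become
\begin{align*}
  \ell_i(X')+\tau^{\,2(d-i)+1}k_{N+1-i}(Z')&=\tau^{\,d-i}&&(i\le d),\\
  \tau^{\,2(i-d)-1}\ell_i(X')+k_{N+1-i}(Z')&=\tau^{\,i-d-1}&&(i>d).
\end{align*}
At $\tau=0$ these define $A_d(\ell)\times A_{N-d}(k)$. So for small $\tau>0$, each
solution for~\eqref{eq:product} gives a real regular solution
for~\eqref{eq:graph} of the same rank, which is positive if the original one is.

Solutions arising from the same $d$ have distinct limits $(X',Z')$. A solution of
rank $r>0$ arising from $d$ has $\|X\|$ of exact order $\tau^{-d}$, and rank $0$
occurs only for $d=0$. Hence all $D_n$ solutions are distinct for small $\tau$.
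They persist for nearby real $(M,Q)$. For those nearby data that are general,
there are no further solutions.
\qed\medskip

Let $\mu(n)$ be the largest number of positive regular solutions of a real
problem~\eqref{eq:sdlcp}. Equivalently, $\mu(n)$ is the largest number of positive
solutions for general real data.

\begin{cor}\label{cor:growth}
We have $2^{-n}D_n\le\mu(n)\le D_n$. Moreover,
$$
  \log\mu(n)\ =\ \bigl(1+O(1/n)\bigr)\log D_n\ =\ \Theta(n^2).
$$
\end{cor}

\noindent{\bf Proof. }
The lower bound is Theorem~\ref{thm:sdlcp}. The upper bound holds because regular
solutions persist in a general problem. It remains to see that
$\log D_n=\Theta(n^2)$.

Let $F\in\mathcal F_P$, and decompose it as in the proof of
Proposition~\ref{prop:tools}~(2). The set $F_a$ has one element for each value of
$j-i$ from $n-p_a$ down to $0$, and the first of these is $(p_a,n)$. No two of its
elements form a chain, so the element after $(i,j)$ is $(i+1,j)$ or $(i,j-1)$.
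Thus $\psi_P\le\prod_{p\in P}2^{\,n-p}$, and Proposition~\ref{prop:tools}~(1)
gives $D_n\le 2^n2^{\binom n2}=2^N$.

For a lower bound, let $c=\lfloor n/3\rfloor$, $r=n-c$, and $P=\{1,\ldots,r\}$.
Then $Y_P$ consists of all symmetric matrices of rank at most $r$. The formula of
Harris and Tu~\cite{HT} for its degree may be written as
$$
  \psi_P\ =\ \prod_{1\le i\le j\le c}\frac{r+i+j-1}{i+j-1}.
$$
Each factor is at least $2$, since $r\ge2c$. Hence
$D_n\ge\psi_P\ge2^{c(c+1)/2}$.
\qed\medskip

Two questions are not settled by these results. The first concerns the factor
$2^n$ in Corollary~\ref{cor:growth}. The second concerns semidefinite programs
themselves. Their critical equations are the problems $A\times B$ in which the
directions of $A$ and $B$ are orthogonal for the trace form. The proof of
Theorem~\ref{thm:main} moves $B$ independently of $A$, so it does not produce
problems of this special kind.

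\begin{ques}
Is $\mu(n)=D_n$ for all $n$? Can all $\delta(m,n,r)$ solutions of rank $r$ be real
when the directions of $A$ and $B$ are orthogonal?
\end{ques}

\end{document}
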